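\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\algrule}{\par\noindent\rule[0.5ex]{\columnwidth}{1pt}\par}

\begin{document}
\title{An optimal deterministic incremental method with adaptive\\ stepsizes for hybrid convex finite-sum problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, up to an absolute constant, how many component subgradients a deterministic method needs to minimize an average of $m$ convex functions in high dimension. For $M$-Lipschitz components, a domain of diameter $D$ and a small tolerance $\eps$, the answer is $\Theta(mMD/\eps+M^2D^2/\eps^2)$. The best deterministic bound previously known to us is ${\cal O}(mM^2D^2/\eps^2)$. Our method visits the components in a fixed cyclic order, yet it matches the complexity of the stochastic subgradient method whenever $\eps\le MD/m$. It is also optimal for components having both smooth and nonsmooth parts. It needs no Lipschitz constants, performs no line search, and returns a certificate of accuracy.
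\end{abstract}

\section{Introduction}

Let $f_1,\ldots,f_m:\R^n\to\R$ be convex functions, let $h$ be a proper closed convex function whose domain has diameter at most $D$, and consider the problem
\begin{equation}\label{eq:prob}
\phi_*:=\min_{x\in\R^n}\{\phi(x):=f(x)+h(x)\},\qquad f:=\frac1m\sum_{i=1}^m f_i .
\end{equation}
We call \eqref{eq:prob} a hybrid convex finite-sum problem if every $f_i$ has a subgradient oracle $f_i'$ such that $\|f_i'(u)-f_i'(v)\|\le 2M+L\|u-v\|$ for all $u,v$. One \emph{call} returns $f_i(x)$ and $f_i'(x)$ for one index $i$ and one point $x$. In Lagrangian relaxation or two-stage stochastic programming, a call amounts to solving one subproblem. This paper asks how many calls a deterministic method needs to find an $\eps$-solution of \eqref{eq:prob}.

{\it Literature review on incremental methods:}
Suppose first that the components are $M$-Lipschitz. The subgradient method applied to $f$ takes ${\cal O}(M^2D^2/\eps^2)$ iterations of $m$ calls each, and hence
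\begin{equation}\label{eq:old}
{\cal O}\left(m\,M^2D^2/\eps^2\right)
\end{equation}
calls. Incremental methods move after every call. When they visit the components cyclically, the classical analysis again gives \eqref{eq:old}, whereas sampling the components at random removes the factor $m$ \cite{NB01,Ber11,NJLS09}. Incremental bundle methods \cite{ES10,vAF18} save calls by evaluating only some of the components, but we know of no worst-case bound for them that improves on \eqref{eq:old}. Universal methods \cite{Lan15,Nes15}, including the recent parameter-free bundle methods \cite{JTZ26,LZ26,MZ24}, evaluate all of $f$ at every trial point. For hybrid problems, the accelerated ones need ${\cal O}(mD\sqrt{L/\eps}+mM^2D^2/\eps^2)$ calls.

Two lower bounds are known in the Lipschitz case. Taking identical components gives $\Omega(M^2D^2/\eps^2)$ \cite{NY83}. Woodworth and Srebro \cite{WS16} proved that deterministic methods need $\Omega(mMD/\eps)$ calls, and they attained this bound with a stronger oracle that returns exact proximal points of the components. For the subgradient oracle, a gap of order $\min\{m,MD/\eps\}$ separates these lower bounds from \eqref{eq:old}. To our knowledge, it has remained open whether the factor $m$ on the $\eps^{-2}$ term can be removed without randomization.

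{\it Main Contribution.}
We show that it can. Our deterministic method, called Ad-INC, finds an $\eps$-solution of \eqref{eq:prob} in
\begin{equation}\label{eq:new}
{\cal O}\left(m+mD\sqrt{\frac L\eps}+\frac{mMD}{\eps}+\frac{M^2D^2}{\eps^2}\right)
\end{equation}
calls, and no deterministic method can improve any of the four terms. For example, if $L=0$ and $\eps=MD/m$, then \eqref{eq:old} is ${\cal O}(m^3)$ and \eqref{eq:new} is ${\cal O}(m^2)$. For strongly convex problems, a variant similarly replaces $mM^2/(\mu\eps)$ by $mM/\sqrt{\mu\eps}+M^2/(\mu\eps)$.

Ad-INC builds on two ideas that Monteiro and Zhang \cite{MZ24} introduced for proximal bundle methods with a single objective oracle:
1) a step that fails a parameter-free test is kept, and only the \emph{next} prox stepsize is reduced; and
2) the tolerance in that test is tied to the current optimality gap.
The first idea lets us tune the stepsize while moving from one component to the next, without ever repeating a step. The second yields the optimal dependence on $L$.

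The ingredient that removes the factor $m$ is new to our knowledge. We replace the $m$ proximal subproblems of a consensus splitting method by a single chain of linearized prox steps that runs through all the components. The error of this chain decreases with the total number of calls, and not merely with the number of calls per component.

{\it Other related methods:}
Our outer updates are those of progressive hedging \cite{RW91}, that is, of consensus ADMM. See \cite{HY12,MS13} for its ergodic analysis and \cite{OCLP15} for linearized versions with accelerated averaging. Sliding methods \cite{Lan16,LLZ20} also solve proximal subproblems by subgradient steps. They give each component its own inner loop, and hence use order $\eps^{-2}$ calls per component. Our stepsize rule includes a safeguard that is close to the balance equation of \cite{RKWAC24}. Our use of reference subgradients resembles that in variance reduction \cite{JZ13}.

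{\it Organization of the paper.}
\S\ref{sec:not} fixes notation. \S\ref{sec:prob} states the assumptions and explains the design of the method. \S\ref{sec:alg} presents Ad-INC and its complexity, which is proved in \S\ref{sec:proof}. \S\ref{sec:lower} gives the matching lower bound. \S\ref{sec:sc} treats strongly convex problems, and \S\ref{sec:conc} lists some remaining questions.

\subsection{Basic definitions and notation}\label{sec:not}

We write $\inner\cdot\cdot$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $\log_2^+:=\max\{\log_2,0\}$. An $\eps$-solution of \eqref{eq:prob} is a point $x$ with $\phi(x)-\phi_*\le\eps$. A function $\varphi$ is $\mu$-convex if $\varphi-\mu\|\cdot\|^2/2$ is convex. The constants hidden in ${\cal O}$, $\Omega$ and $\Theta$ are absolute. For every integer $k\ge0$, we set $A_k:=k(k+1)/2$, so that
\begin{equation}\label{eq:A}
A_0=0,\qquad A_k=A_{k-1}+k,\qquad k^2\le 2A_k .
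\end{equation}
If $0<\alpha_1\le\cdots\le\alpha_N$ and $b_0,\ldots,b_N\in[0,D^2]$, then summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{l=1}^N\alpha_l(b_{l-1}-b_l)\le\alpha_ND^2 .
\end{equation}

\section{Main problem and motivation}\label{sec:prob}

This section has two subsections. The first lists our assumptions, and the second explains where the saving in calls comes from.

\subsection{Main problem}

We assume that, for some constants $D>0$ and $M,L\ge0$:
\begin{itemize}
\item[(A1)] $h$ is proper, closed and convex, and $\|x-y\|\le D$ for all $x,y\in\dom h$;
\item[(A2)] each $f_i:\R^n\to\R$ is convex, and a call at $(i,x)$ returns $f_i(x)$ and some $f_i'(x)\in\partial f_i(x)$;
\item[(A3)] $\|f_i'(x)-f_i'(y)\|\le2M+L\|x-y\|$ for all $i$ and all $x,y\in\R^n$.
\end{itemize}
The method knows $h$ and $D$, but not $M$, $L$ or $\phi_*$. As in \cite{MZ24}, it must be able to minimize the sum of $h$ and an affine function, with or without an added multiple of $\|\cdot\|^2$.

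A few comments on these assumptions are in order. First, (A1) and (A2) ensure that \eqref{eq:prob} and the auxiliary problems just mentioned have minimizers. Second, $M$-Lipschitz components satisfy (A3) with $L=0$, and $L$-smooth components satisfy it with $M=0$. Third, define
\[
\ell_i(\cdot;x):=f_i(x)+\inner{f_i'(x)}{\cdot-x},\qquad f'(x):=\frac1m\sum_{i=1}^mf_i'(x).
\]
Integrating (A3) along a segment gives
\begin{equation}\label{eq:model}
0\le f_i(u)-\ell_i(u;x)\le2M\|u-x\|+\frac L2\|u-x\|^2 .
\end{equation}
Finally, all our calls are made in $\dom h$. Points outside $\dom h$ appear only in the proof of Lemma~\ref{lem:var}, whose conclusion is immediate from (A3) when $L=0$. In that case (A3) is needed only on $\dom h$.

\subsection{Motivation for this work}\label{sec:motiv}

Consensus ADMM keeps a point $x_k$ and multipliers $w_k^1,\ldots,w_k^m$ that sum to zero. Given a penalty $\rho>0$, it computes
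\begin{equation}\label{eq:admm}
z_k^i=\argmin_u\left\{f_i(u)+h(u)+\inner{w_{k-1}^i}{u}+\frac\rho2\|u-x_{k-1}\|^2\right\},\qquad i=1,\ldots,m.
\end{equation}
It then lets $x_k$ be the mean of the $z_k^i$ and sets $w_k^i=w_{k-1}^i+\rho(z_k^i-x_k)$. For Lipschitz components, ${\cal O}(MD/\eps)$ such rounds suffice. The difficulty is that \eqref{eq:admm} must be solved with subgradients. Doing so separately for each $i$ leads back to \eqref{eq:old}.

{\it Motivation for our work:}
The analysis of ADMM uses \eqref{eq:admm} only through the inequalities
\begin{equation}\label{eq:vi}
(f_i+h)(z_k^i)-(f_i+h)(u)+\inner{w_{k-1}^i+\rho(z_k^i-x_{k-1})}{z_k^i-u}\le0 .
\end{equation}
Moreover, it uses only their sum over $i$ and $k$, at a point $u$ that is \emph{the same for every $i$}. Thus no single subproblem needs to be solved accurately. It is enough that the average of the left-hand sides of \eqref{eq:vi} be small. This leads to the three features of our method.
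\begin{itemize}
\item[i)] Each subproblem receives one linearized prox step, started from the point produced for the previous component. As in online gradient descent \cite{Zin03}, the distances to $u$ then telescope along all $mK$ steps of $K$ rounds. The average error in \eqref{eq:vi} is of order $MD/\sqrt{mK}$, which adds to the $MD/K$ error of exact ADMM.
\item[ii)] The right prox stepsize for this chain depends on $M$, $L$ and the round. We find it with the delayed strategy of \cite{MZ24}. Each step is tested and then accepted, and a failed test shortens the following steps.
\item[iii)] The tolerance of the test and the penalty are proportional to the current primal-dual gap $\Delta$. Whenever this gap is halved, the multipliers are reset from the subgradients at the current point. Their mean squared error is then ${\cal O}(M^2+L\Delta)$, which gives the accelerated term in \eqref{eq:new}.
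\end{itemize}

\section{Main Algorithm}\label{sec:alg}

This section states Ad-INC and its complexity. We begin with its subroutine INC, which halves a bound on the optimality gap.

\algrule
\noindent$(\hat y,\hat\ell)=$ INC$(\hat x,\Delta)$
\algrule
\noindent\textbf{Input:} $\hat x\in\dom h$ and $\Delta>0$ such that $\phi(\hat x)-\phi_*\le\Delta$;

\noindent\textbf{Output:} $(\hat y,\hat\ell)$ such that $\hat\ell\le\phi_*$ and $\phi(\hat y)-\hat\ell\le\Delta/2$.
\begin{itemize}
\item[0.] set $\delta=\Delta/8$ and $\rho=\delta/D^2$, choose any $\lam_1\ge D^2/\delta$, and set $k=1$, $x_0=z_0=\hat x$, and
\[
y_0^i=\hat x,\qquad w_0^i=f'(\hat x)-f_i'(\hat x),\qquad i=1,\ldots,m;
\]
\item[1.] \textbf{(the $k$-th cycle)} \textbf{for} $i=1,\ldots,m$, set $j=(k-1)m+i$ and do:
\begin{itemize}
\item[1.a] \textbf{(new cut)} set $\tilde y_j=(A_{k-1}y_{k-1}^i+kz_{j-1})/A_k$ and $\gamma_j(\cdot)=\ell_i(\cdot;\tilde y_j)$;
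\item[1.b] \textbf{(prox step)} compute
\begin{align}
z_j&=\argmin_u\left\{k\left[\gamma_j(u)+h(u)+\inner{w_{k-1}^i}{u}+\frac{\rho k}2\|u-x_{k-1}\|^2\right]+\frac{\|u-z_{j-1}\|^2}{2\lam_j}\right\},\label{eq:z}\\
y_k^i&=(A_{k-1}y_{k-1}^i+kz_j)/A_k,\label{eq:y}
\end{align}
and write $z_k^i:=z_j$;
\item[1.c] \textbf{(next prox stepsize)} compute
\begin{equation}\label{eq:t}
t_j=A_k\left[f_i(y_k^i)-\gamma_j(y_k^i)\right]-\frac{\|z_j-z_{j-1}\|^2}{2\lam_j}-k\delta;
\end{equation}
\textbf{if} $t_j\le0$ \textbf{then} set $\lam_{j+1}=\lam_j$; \textbf{else} set $\lam_{j+1}=\min\{\lam_j/2,\;D^2/(2t_j)\}$;
\end{itemize}
\item[2.] \textbf{(consensus update)} set
\begin{equation}\label{eq:cons}
x_k=\frac1m\sum_{i=1}^mz_k^i,\qquad\bar y_k=\frac1m\sum_{i=1}^my_k^i,\qquad w_k^i=w_{k-1}^i+\rho k(z_k^i-x_k)\quad\forall i;
\end{equation}
\item[3.] \textbf{(stopping criterion)} compute $\phi(\bar y_k)$ and $\underline\ell_k=\min_u\Gamma_k(u)$, where
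\begin{equation}\label{eq:Gamma}
\Gamma_k:=h+\frac1{mA_k}\sum_{l=1}^kl\sum_{i=1}^m\gamma_{(l-1)m+i};
\end{equation}
\textbf{if} $\phi(\bar y_k)-\underline\ell_k\le\Delta/2$ \textbf{then} output $(\hat y,\hat\ell)=(\bar y_k,\underline\ell_k)$ and \textbf{stop}; \textbf{else} set $k\leftarrow k+1$ and go to step 1.
\end{itemize}
\algrule

The index $j$ counts iterations and the index $k$ counts cycles. When $k$ and $i$ are given, $j$ always stands for $(k-1)m+i$. Iteration $j$ is called \emph{good} if $t_j\le0$, and \emph{bad} otherwise.

We make four remarks about INC. First, the prox center $z_{j-1}$ in \eqref{eq:z} comes from the preceding component, so that one sequence $\{z_j\}$ is shared by all the components. Second, a bad iteration is never discarded. The term $D^2/(2t_j)$ in step 1.c only strengthens the halving when the test fails by a large amount. Third, all the points generated lie in $\dom h$, by induction and convexity. Fourth, $\Gamma_k-h$ is a single affine function that can be updated recursively. Since $\gamma_j\le f_i$, and every component has total weight $1/m$ in \eqref{eq:Gamma}, we have
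\begin{equation}\label{eq:lb}
\Gamma_k\le\phi,\qquad\underline\ell_k\le\phi_* .
\end{equation}
Hence the output of INC has the stated properties.

The complete method calls INC repeatedly. Each such run is called a \emph{stage}.

\algrule
\noindent Ad-INC
\algrule
\noindent\textbf{Input:} $(\hat x_0,\eps)\in\dom h\times(0,\infty)$.
\begin{itemize}
\item[0.] let $\hat x_1$ and $\hat\ell_1$ be a minimizer and the minimum value of $h+\frac1m\sum_i\ell_i(\cdot;\hat x_0)$, and set $s=1$;
\item[1.] set $\Delta_s=\phi(\hat x_s)-\hat\ell_s$; \textbf{if} $\Delta_s\le\eps$ \textbf{then} output $(\hat x_s,\hat\ell_s)$ and \textbf{stop};
\item[2.] set $(\hat x_{s+1},\hat\ell_{s+1})=\mathrm{INC}(\hat x_s,\Delta_s)$ and $s\leftarrow s+1$, and go to step 1.
\end{itemize}
\algrule

The following theorem is our main result.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and define
\begin{equation}\label{eq:Kbar}
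\bar K(\eps):=171\,D\sqrt{\frac L\eps}+224\,\frac{MD}\eps+2048\,\frac{M^2D^2}{m\eps^2}.
\end{equation}
Then:
\begin{itemize}
\item[a)] Ad-INC stops after at most $\bar K(\eps)$ cycles in total, and its output $(\hat x,\hat\ell)$ satisfies $\phi(\hat x)-\phi_*\le\phi(\hat x)-\hat\ell\le\eps$;
\item[b)] it makes at most $2m+3m\bar K(\eps)$ calls, a number that is bounded as in \eqref{eq:new}.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:main} has the following consequences.
\begin{itemize}
\item If $L=0$ and $m\le MD/\eps$, then the bound is ${\cal O}(M^2D^2/\eps^2)$. This is the bound of the stochastic subgradient method, obtained here with certainty and with a certificate.
\item If $L=0$ and $1\le MD/\eps\le m$, then the bound is ${\cal O}(mMD/\eps)$. By \cite{WS16}, this is optimal even for deterministic methods that can compute exact proximal points of the components.
\item The tolerance $\eps$ is used only for stopping, so one run satisfies the bound for all tolerances at once. The proof also allows the components to be visited in a different, arbitrary order in each cycle.
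\item Suppose that the components have different known constants $(M_i,L_i)$, with means $(\bar M,\bar L)$. Split $f_i$ into $\lceil\max\{1,M_i/\bar M,L_i/\bar L\}\rceil$ equal parts, reading $0/0$ as $0$. This gives an average of at most $3m$ components with constants $(3\bar M,3\bar L)$. Hence \eqref{eq:new} holds with $(M,L)=(\bar M,\bar L)$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The proof is divided into two subsections. The first bounds the error made by the chain of prox steps. The second converts this into a bound on the number of cycles. Until the last proof of the section, we consider one fixed run of INC.

\subsection{Bounding the error of the prox steps}

Our first lemma shows that the stepsize stays large enough, and that its decrease pays for all the bad iterations. Let
\[
H_k:=L+M^2k/\delta .
\]

\begin{lemma}\label{lem:step}
For every iteration $j$ of the $k$-th cycle:
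\begin{itemize}
\item[a)] $1/\lam_j\le1/\lam_{j+1}\le\delta/D^2+4H_k$;
\item[b)] $t_j\le D^2\left(1/\lam_{j+1}-1/\lam_j\right)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) The first inequality is clear from step 1.c. Let $d:=\|z_j-z_{j-1}\|\le D$. Step 1.a and \eqref{eq:y} give $\|y_k^i-\tilde y_j\|=kd/A_k$. By \eqref{eq:model}, \eqref{eq:A} and the inequality $2Md\le\delta+M^2d^2/\delta$,
\[
A_k\left[f_i(y_k^i)-\gamma_j(y_k^i)\right]\le2Mkd+\frac{Lk^2}{2A_k}d^2\le k\delta+H_kd^2 .
\]
Hence $t_j\le(H_k-1/(2\lam_j))d^2$. If $j$ is bad, it follows that $1/\lam_j<2H_k$ and $t_j\le H_kD^2$, and therefore
\[
1/\lam_{j+1}=\max\{2/\lam_j,\;2t_j/D^2\}\le4H_k .
\]
If $j$ is good, then the stepsize does not change. Since $1/\lam_1\le\delta/D^2$ and $H_k$ is nondecreasing in $k$, the claim follows by induction on $j$.

b) If $j$ is good, then the right-hand side is zero and $t_j\le0$. If $j$ is bad, then $t_j\le D^2/(2\lam_{j+1})$ and $1/\lam_j\le1/(2\lam_{j+1})$, and these two inequalities give the claim.
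\end{proof}

The next result is the averaged substitute for \eqref{eq:vi}. To state it, define
\begin{equation}\label{eq:R}
\tilde w_k^i:=w_{k-1}^i+\rho k(z_k^i-x_{k-1}),\qquad
R_K(u):=\frac1m\sum_{k=1}^K\sum_{i=1}^mk\inner{\tilde w_k^i}{z_k^i-u}.
\end{equation}
The factor $1/m$ on the right-hand side of \eqref{eq:chain} is the gain from sharing the prox center.

\begin{lemma}\label{lem:chain}
For every cycle index $K$ and every $u\in\dom h$,
\begin{equation}\label{eq:chain}
\frac1m\sum_{i=1}^mf_i(y_K^i)+h(\bar y_K)-\Gamma_K(u)+\frac{R_K(u)}{A_K}\le\delta+\frac{3D^2}{2mA_K\lam_{Km+1}} .
\end{equation}
\end{lemma}

\begin{proof}
The optimality condition of \eqref{eq:z} gives
\begin{align*}
k\left[(\gamma_j+h)(z_j)-(\gamma_j+h)(u)+\inner{\tilde w_k^i}{z_j-u}\right]
&\le\frac1{\lam_j}\inner{z_j-z_{j-1}}{u-z_j}\\
&=\frac{\|u-z_{j-1}\|^2-\|u-z_j\|^2-\|z_j-z_{j-1}\|^2}{2\lam_j}.
\end{align*}
Since $\gamma_j$ is affine and $\gamma_j\le f_i$, relations \eqref{eq:y} and \eqref{eq:t} give
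\[
A_kf_i(y_k^i)\le A_{k-1}f_i(y_{k-1}^i)+k\gamma_j(z_j)+\frac{\|z_j-z_{j-1}\|^2}{2\lam_j}+k\delta+t_j .
\]
Adding the two inequalities, we obtain
\begin{multline}\label{eq:one}
A_kf_i(y_k^i)-A_{k-1}f_i(y_{k-1}^i)+kh(z_k^i)-k(\gamma_j+h)(u)+k\inner{\tilde w_k^i}{z_k^i-u}\\
\le k\delta+t_j+\frac{\|u-z_{j-1}\|^2-\|u-z_j\|^2}{2\lam_j}.
\end{multline}
We now sum \eqref{eq:one} over $j=1,\ldots,Km$.

On the right-hand side, the terms $k\delta$ sum to $mA_K\delta$. The terms $t_j$ sum to at most $D^2/\lam_{Km+1}$, by Lemma~\ref{lem:step}(b). The distance terms sum to at most $D^2/(2\lam_{Km+1})$, by \eqref{eq:abel} and Lemma~\ref{lem:step}(a).

On the left-hand side, the first two terms telescope in $k$, for each $i$, to $A_Kf_i(y_K^i)$. By \eqref{eq:y}, we have $A_Ky_K^i=\sum_{k\le K}kz_k^i$, so convexity of $h$ gives $\sum_{k,i}kh(z_k^i)\ge mA_Kh(\bar y_K)$. The remaining terms sum to $-mA_K\Gamma_K(u)+mR_K(u)$. Dividing by $mA_K$ yields \eqref{eq:chain}.
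\end{proof}

\subsection{Bounding the number of cycles}

Inequality \eqref{eq:chain} evaluates each component at its own point $y_K^i$. The next lemma shows that the term $R_K(u)$ penalizes the disagreement among these points.

\begin{lemma}\label{lem:cons}
Let $K$ be a cycle index and set $e^i:=y_K^i-\bar y_K$. Then, for every $u\in\dom h$,
\[
\frac{R_K(u)}{A_K}\ge\frac1m\sum_{i=1}^m\left[\inner{w_0^i}{e^i}+\frac{\rho A_K}2\|e^i\|^2\right]-\delta .
\]
\end{lemma}

\begin{proof}
Step 0 and \eqref{eq:cons} imply that $\sum_iw_k^i=0$ for every $k\ge0$. They also imply that $\tilde w_k^i=w_k^i+\rho k(x_k-x_{k-1})$. Since $x_k$ is the mean of the $z_k^i$, it follows that
\begin{equation}\label{eq:split}
R_K(u)=\frac1m\sum_{i=1}^m\sum_{k=1}^Kk\inner{w_k^i}{z_k^i-x_k}+\rho\sum_{k=1}^Kk^2\inner{x_k-x_{k-1}}{x_k-u}.
\end{equation}
To bound the first sum, let $r_k^i:=w_k^i-w_0^i$. Then $r_0^i=0$ and $r_k^i-r_{k-1}^i=\rho k(z_k^i-x_k)$, and hence $r_K^i=\rho A_Ke^i$. Using the inequality $2\inner a{a-b}\ge\|a\|^2-\|b\|^2$, we get
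\begin{align*}
\sum_{k=1}^Kk\inner{w_k^i}{z_k^i-x_k}&=\frac1\rho\sum_{k=1}^K\inner{w_0^i+r_k^i}{r_k^i-r_{k-1}^i}\\
&\ge\frac{\inner{w_0^i}{r_K^i}}\rho+\frac{\|r_K^i\|^2}{2\rho}
=A_K\left[\inner{w_0^i}{e^i}+\frac{\rho A_K}2\|e^i\|^2\right].
\end{align*}
By the same inequality, \eqref{eq:abel} and \eqref{eq:A}, the second sum in \eqref{eq:split} is at least
\[
\frac\rho2\sum_{k=1}^Kk^2\left(\|x_k-u\|^2-\|x_{k-1}-u\|^2\right)\ge-\frac{\rho K^2D^2}2\ge-A_K\delta .
\]
The lemma follows by combining the two estimates.
\end{proof}

We also need to know how far the component subgradients can differ at two points with small gaps.

\begin{lemma}\label{lem:var}
For all $x,y\in\dom h$,
\[
\frac1m\sum_{i=1}^m\|f_i'(x)-f_i'(y)\|^2\le32M^2+8L\left[\phi(x)-\phi_*+\phi(y)-\phi_*\right].
\]
\end{lemma}

\begin{proof}
Let $x_*$ minimize $\phi$. Since the $f_i$ are finite everywhere, the subdifferential sum rule provides $g_i\in\partial f_i(x_*)$ such that $-\frac1m\sum_ig_i\in\partial h(x_*)$. The functions $B_i(u):=f_i(u)-f_i(x_*)-\inner{g_i}{u-x_*}$ are nonnegative on $\R^n$, and they satisfy
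\begin{equation}\label{eq:B}
\frac1m\sum_{i=1}^mB_i(x)\le\phi(x)-\phi_* .
\end{equation}
Let $v:=f_i'(x)-g_i$ and suppose that $v\ne0$. For $\theta>0$, inequality \eqref{eq:model} at $u=x-\theta v/\|v\|$ gives
\[
0\le B_i(u)\le B_i(x)-\theta\|v\|+2M\theta+L\theta^2/2 .
\]
Dividing by $\theta$ and taking the infimum over $\theta>0$, we obtain $\|v\|\le2M+\sqrt{2LB_i(x)}$. This also holds if $v=0$. Hence $\|f_i'(x)-g_i\|^2\le8M^2+4LB_i(x)$, and likewise for $y$. The lemma follows from these two bounds, \eqref{eq:B}, and the inequality $\|a-b\|^2\le2\|a\|^2+2\|b\|^2$.
\end{proof}

The preceding lemmas together bound the length of a stage.

\begin{prop}\label{prop:stage}
INC$(\hat x,\Delta)$ stops after at most
\begin{equation}\label{eq:KD}
4+46\,D\sqrt{\frac L\Delta}+96\,\frac{MD}\Delta+1536\,\frac{M^2D^2}{m\Delta^2}
\end{equation}
cycles.
\end{prop}

\begin{proof}
Let $K$ be a cycle index, and set $G_K:=\phi(\bar y_K)-\underline\ell_K$ and $v^i:=f_i'(\bar y_K)-f_i'(\hat x)$. With $e^i$ as in Lemma~\ref{lem:cons}, the subgradient inequality at $\bar y_K$ and the definition of $w_0^i$ give
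\begin{align*}
f_i(y_K^i)+\inner{w_0^i}{e^i}+\frac{\rho A_K}2\|e^i\|^2
&\ge f_i(\bar y_K)+\inner{f'(\hat x)}{e^i}+\inner{v^i}{e^i}+\frac{\rho A_K}2\|e^i\|^2\\
&\ge f_i(\bar y_K)+\inner{f'(\hat x)}{e^i}-\frac{\|v^i\|^2}{2\rho A_K}.
\end{align*}
Average this inequality over $i$, noting that $\sum_ie^i=0$. Then apply Lemmas~\ref{lem:chain} and~\ref{lem:cons}, with $u$ a minimizer of $\Gamma_K$. Since $2A_K\ge K^2$ and $\rho=\delta/D^2$, this gives
\begin{equation}\label{eq:G}
G_K\le2\delta+\frac{D^2}{\delta K^2}\cdot\frac1m\sum_{i=1}^m\|v^i\|^2+\frac{3D^2}{mK^2\lam_{Km+1}} .
\end{equation}
By \eqref{eq:lb}, we have $\phi(\bar y_K)-\phi_*\le G_K$, and by assumption $\phi(\hat x)-\phi_*\le8\delta$. Lemma~\ref{lem:var} therefore bounds the mean of $\|v^i\|^2$ by $32M^2+8LG_K+64L\delta$. Substituting this and Lemma~\ref{lem:step}(a) into \eqref{eq:G}, and using $m\ge1$, we obtain
\begin{equation}\label{eq:G2}
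\left(1-\frac{8LD^2}{\delta K^2}\right)G_K\le2\delta+\frac{3\delta}{K^2}+\frac{76LD^2}{K^2}+\frac{32M^2D^2}{\delta K^2}+\frac{12M^2D^2}{\delta mK}.
\end{equation}
Now let
\[
K:=\left\lceil\max\left\{4,\;16D\sqrt{\frac L\delta},\;\frac{12MD}\delta,\;\frac{24M^2D^2}{m\delta^2}\right\}\right\rceil ,
\]
which is at most \eqref{eq:KD} because $\delta=\Delta/8$. If INC reaches cycle $K$, then \eqref{eq:G2} and $G_K\ge0$ yield
\[
\frac{31}{32}\,G_K\le\left(2+\frac3{16}+\frac{76}{256}+\frac29+\frac12\right)\delta\le3.25\,\delta .
\]
Thus $G_K\le4\delta=\Delta/2$, and INC stops in step 3 of this cycle.
\end{proof}

It remains to sum over the stages.

\medskip\noindent{\bf Proof of Theorem \ref{thm:main}:}
a) We have $\hat\ell_1\le\phi_*$ by convexity, and $\hat\ell_s\le\phi_*$ for $s>1$ by \eqref{eq:lb}. Hence every stage receives a valid input, and the output has the stated property. By Proposition~\ref{prop:stage}, every stage is finite and gives $\Delta_{s+1}\le\Delta_s/2$. So the number $S$ of stages is finite, and
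\begin{equation}\label{eq:geo}
\Delta_s>2^{S-s}\eps,\qquad s=1,\ldots,S .
\end{equation}
Step 0 of Ad-INC and \eqref{eq:model} give
\[
\Delta_s\le\Delta_1=\frac1m\sum_{i=1}^m\left[f_i(\hat x_1)-\ell_i(\hat x_1;\hat x_0)\right]\le2MD+\frac{LD^2}2 .
\]
Thus $\Delta_s\le4MD$ or $\Delta_s\le LD^2$. In both cases, $4\le16MD/\Delta_s+4D\sqrt{L/\Delta_s}$. By Proposition~\ref{prop:stage}, stage $s$ then has at most
\[
50\,D\sqrt{\frac L{\Delta_s}}+112\,\frac{MD}{\Delta_s}+1536\,\frac{M^2D^2}{m\Delta_s^2}
\]
cycles. By \eqref{eq:geo}, the sums of $\Delta_s^{-1/2}$, $\Delta_s^{-1}$ and $\Delta_s^{-2}$ over $s$ are at most $3.42\,\eps^{-1/2}$, $2\eps^{-1}$ and $(4/3)\eps^{-2}$, respectively. This gives \eqref{eq:Kbar}.

b) The method makes $m$ calls at $\hat x_0$ and $m$ calls at $\hat x_1$. Each cycle makes three calls per component, at $\tilde y_j$, $y_k^i$ and $\bar y_k$. The subgradients needed in step 0 of INC were returned when $\phi(\hat x_s)$ was evaluated. Statement b) now follows from a).
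\qed

\section{Optimality of the complexity bound}\label{sec:lower}

This section shows that \eqref{eq:new} cannot be improved. The constructions are not new. They are those of \cite{NY83} and a simplified form of those of \cite{WS16}, and we include them to confirm that they apply to the class (A1)--(A3).

\begin{theorem}\label{thm:lower}
Let $m\ge2$ and $n\ge2T+2$, and let $h$ be the indicator function of the ball $\{x\in\R^n:\|x\|\le D/2\}$. Suppose that a deterministic method returns an $\eps$-solution within $T$ calls on every instance satisfying (A2) and (A3). Then
\begin{equation}\label{eq:lower}
T\ge\max\left\{m,\;\frac{mD}{32}\sqrt{\frac L\eps},\;\frac{mMD}{32\eps},\;\frac{M^2D^2}{8\eps^2}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that the method makes exactly $T$ calls. Let $\hat x$ denote its output.

{\it The first term.} Answer every call as if the component were zero. If $T<m$, then some component is never called. Let it be $\inner a\cdot$ with $a\perp\hat x$, and let all the others be zero. Then $\phi(\hat x)-\phi_*\ge\|a\|D/(2m)$, which exceeds $\eps$ for large $\|a\|$. Hence $T\ge m$.

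{\it The second and third terms.} Let $q:=\lfloor m/2\rfloor\ge m/3$ and $k:=\lfloor T/q\rfloor+1\le4T/m$. Divide the calls into $k$ consecutive rounds of at most $q$ calls each. After round $r$, choose a unit vector $v_r$ orthogonal to $v_1,\ldots,v_{r-1}$ and to all the points queried so far. Choose $v_k$ orthogonal to $\hat x$ as well. This is possible because $n\ge2T+2$. With $b:=D/(2\sqrt k)$, define
\[
\zeta_1(x):=b-\inner{v_1}x,\qquad\zeta_r(x):=\inner{v_{r-1}-v_r}x,\quad r=2,\ldots,k .
\]
The linear part of the map $\zeta=(\zeta_1,\ldots,\zeta_k)$ has norm at most $2$. Let $S_i$ be the set of rounds in which component $i$ is not called, and let $\zeta^i:=(\zeta_r)_{r\in S_i}$. Consider either of the two families
\[
f_i(x)=\frac L8\|\zeta^i(x)\|^2\qquad\text{or}\qquad f_i(x)=\frac M2\|\zeta^i(x)\| .
\]
In both cases, the oracle returns the gradient if $\zeta^i(x)\ne0$, and zero otherwise. The first family is $L$-smooth and the second is $M$-Lipschitz, so both satisfy (A3).

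Suppose that component $i$ is called at $x$ in round $r$. Then $r\notin S_i$, and $\zeta_{r'}(x)=0$ for every $r'>r$. The answer therefore depends only on $v_1,\ldots,v_{r-1}$ and on $S_i\cap\{1,\ldots,r-1\}$, which are already determined. Hence the construction is consistent.

The point $b\sum_rv_r$ lies in the ball and makes $\zeta$ vanish, so $\phi_*=0$. On the other hand, $\sum_r\zeta_r(\hat x)=b$, so $\|\zeta(\hat x)\|\ge b/\sqrt k=D/(2k)$. Every round belongs to at least $m/2$ of the sets $S_i$. Together with $\|\zeta^i\|\le\|\zeta\|$, this gives, at $\hat x$,
\[
\frac1m\sum_{i=1}^m\|\zeta^i\|^2\ge\frac{\|\zeta\|^2}2,\qquad\frac1m\sum_{i=1}^m\|\zeta^i\|\ge\frac{\|\zeta\|}2 .
\]
The two families thus force $\eps\ge LD^2/(64k^2)$ and $\eps\ge MD/(8k)$, respectively. Since $k\le4T/m$, the second and third terms of \eqref{eq:lower} follow.

{\it The fourth term.} Let every component equal $M\max_{1\le r\le T+1}\inner{v_r}x$, and let the oracle return $Mv_r$ for the smallest maximizing index $r$. Choose the unit vector $v_r$ orthogonal to $v_1,\ldots,v_{r-1}$ and to the first $r$ query points, where $\hat x$ counts as query $T+1$. The $r$-th answer then depends only on $v_1,\ldots,v_r$. We have $\phi(\hat x)\ge0$, while a suitable multiple of $-\sum_rv_r$ shows that $\phi_*\le-MD/(2\sqrt{T+1})$. Hence $2T\ge T+1\ge M^2D^2/(4\eps^2)$.
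\end{proof}

We add two remarks. First, the instances used for the last two terms are $M$-Lipschitz. If $\eps\le MD/16$, then the inequality $\eps\ge MD/(8k)$ forces $k\ge2$, and so $T\ge q(k-1)\ge mk/6$. For such $\eps$ and $m\ge2$, the complexity of the $M$-Lipschitz class is therefore $\Theta(mMD/\eps+M^2D^2/\eps^2)$.

Second, it is essential that Ad-INC reacts to each component before calling the next. Suppose that a method had to choose the query points of a whole pass in advance. In high enough dimension, $v_r$ in the last construction could be taken orthogonal to all the points of the first $r$ passes. Such a method would need $\Omega(M^2D^2/\eps^2)$ passes, as in \eqref{eq:old}.

\section{A Variant for Strongly Convex Problems}\label{sec:sc}

In this section we assume, in addition to (A1)--(A3), that $\phi$ is $\mu$-convex for a known $\mu>0$. The variant Sc-Ad-INC differs from Ad-INC only in step 2. In stage $s$, it runs INC$(\hat x_s,\Delta_s)$ with $h$ and $D$ replaced by
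\[
h_s:=h+I_s,\qquad D_s:=2\sqrt{2\Delta_s/\mu},
\]
where $I_s$ is the indicator function of the ball with center $\hat x_s$ and radius $D_s/2$. The subproblems of INC now include a ball constraint, but solving them requires no calls.

\begin{theorem}\label{thm:sc}
Sc-Ad-INC outputs a pair $(\hat x,\hat\ell)$ satisfying $\phi(\hat x)-\phi_*\le\phi(\hat x)-\hat\ell\le\eps$ after
\begin{equation}\label{eq:sc}
{\cal O}\left(m+m\left(1+\sqrt{\frac L\mu}\right)\left\lceil\log_2^+\frac{\Delta_1}\eps\right\rceil+\frac{mM}{\sqrt{\mu\eps}}+\frac{M^2}{\mu\eps}\right)
\end{equation}
calls, where $\Delta_1\le2MD+LD^2/2$.
\end{theorem}

\begin{proof}
Let $x_*$ be the minimizer of $\phi$. Suppose that $\hat\ell_s\le\phi_*$, which is true for $s=1$. Then
\[
\frac\mu2\|\hat x_s-x_*\|^2\le\phi(\hat x_s)-\phi_*\le\Delta_s ,
\]
so $x_*\in\dom h_s$. The problem of minimizing $f+h_s$ therefore has optimal value $\phi_*$, and it satisfies (A1)--(A3) with diameter $D_s$. Applied to this problem, \eqref{eq:lb} and Proposition~\ref{prop:stage} show that $\hat\ell_{s+1}\le\phi_*$ and $\Delta_{s+1}\le\Delta_s/2$. Since $D_s^2=8\Delta_s/\mu$, they also show that stage $s$ has
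\[
{\cal O}\left(1+\sqrt{\frac L\mu}+\frac M{\sqrt{\mu\Delta_s}}+\frac{M^2}{m\mu\Delta_s}\right)
\]
cycles. There are at most $\lceil\log_2^+(\Delta_1/\eps)\rceil$ stages, and \eqref{eq:geo} holds. Summing over the stages and counting calls as in Theorem~\ref{thm:main}(b) gives \eqref{eq:sc}. The bound on $\Delta_1$ was shown in the proof of Theorem~\ref{thm:main}(a).
\end{proof}

The last two terms of \eqref{eq:sc} are optimal. To see this, take $D=2\sqrt{2\eps/\mu}$ in Theorem~\ref{thm:lower} and add $\mu\|\cdot\|^2/2$ to $h$. The added term lies between $0$ and $\eps$ on the ball, so an $\eps$-solution of the new problem is a $2\eps$-solution of the original one. Hence $\Omega(mM/\sqrt{\mu\eps}+M^2/(\mu\eps))$ calls are necessary.

\section{Concluding remarks}\label{sec:conc}

We have shown that the deterministic complexity of hybrid convex finite-sum problems is given by \eqref{eq:new}, up to an absolute constant. In particular, the number of components does not multiply the $\eps^{-2}$ term. The bound is attained by a cyclic method that shares one prox center among the components and adapts its stepsize by the delayed rule of \cite{MZ24}. Our results concern the number of calls. We have not optimized the constants or tested the method numerically.

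Several questions remain. First, Ad-INC stores ${\cal O}(m)$ vectors, as consensus ADMM does, and we do not know whether \eqref{eq:new} can be attained with ${\cal O}(1)$ vectors. Second, Ad-INC uses $D$ and Sc-Ad-INC uses $\mu$, and it would be useful to remove these inputs. Finally, it is natural to ask whether a shared prox center gives a similar saving when the average in \eqref{eq:prob} is replaced by a maximum.

\begin{thebibliography}{99}

\bibitem{Ber11} D.~P. Bertsekas. Incremental proximal methods for large scale convex optimization. {\em Math. Program.}, 129, 2011.

\bibitem{ES10} G.~Emiel and C.~Sagastiz\'abal. Incremental-like bundle methods with application to energy planning. {\em Comput. Optim. Appl.}, 46, 2010.

\bibitem{HY12} B.~He and X.~Yuan. On the $O(1/n)$ convergence rate of the Douglas--Rachford alternating direction method. {\em SIAM J. Numer. Anal.}, 50, 2012.

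\bibitem{JTZ26} L.~Jiang, K.~Tang, and Z.~Zhang. Optimal parameter-free first-order methods for convex optimization with unknown growth and smoothness. arXiv:2607.11878, 2026.

\bibitem{JZ13} R.~Johnson and T.~Zhang. Accelerating stochastic gradient descent using predictive variance reduction. In {\em Advances in Neural Information Processing Systems}, 2013.

\bibitem{Lan15} G.~Lan. Bundle-level type methods uniformly optimal for smooth and nonsmooth convex optimization. {\em Math. Program.}, 149, 2015.

\bibitem{Lan16} G.~Lan. Gradient sliding for composite optimization. {\em Math. Program.}, 159, 2016.

\bibitem{LLZ20} G.~Lan, S.~Lee, and Y.~Zhou. Communication-efficient algorithms for decentralized and stochastic optimization. {\em Math. Program.}, 180, 2020.

\bibitem{LZ26} Z.~Lin and Z.~Zhang. Proximal bundle methods: global linear convergence under piecewise smoothness and universal acceleration. arXiv:2609.11480, 2026.

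\bibitem{MS13} R.~D.~C. Monteiro and B.~F. Svaiter. Iteration-complexity of block-decomposition algorithms and the alternating direction method of multipliers. {\em SIAM J. Optim.}, 23, 2013.

\bibitem{MZ24} R.~D.~C. Monteiro and H.~Zhang. Parameter-free proximal bundle methods with adaptive stepsizes for hybrid convex composite optimization problems. arXiv:2410.20751, 2024 (revised 2026).

\bibitem{NB01} A.~Nedi\'c and D.~P. Bertsekas. Incremental subgradient methods for nondifferentiable optimization. {\em SIAM J. Optim.}, 12, 2001.

\bibitem{NJLS09} A.~Nemirovski, A.~Juditsky, G.~Lan, and A.~Shapiro. Robust stochastic approximation approach to stochastic programming. {\em SIAM J. Optim.}, 19, 2009.

\bibitem{NY83} A.~S. Nemirovski and D.~B. Yudin. {\em Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem{Nes15} Yu.~Nesterov. Universal gradient methods for convex optimization problems. {\em Math. Program.}, 152, 2015.

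\bibitem{OCLP15} Y.~Ouyang, Y.~Chen, G.~Lan, and E.~Pasiliao. An accelerated linearized alternating direction method of multipliers. {\em SIAM J. Imaging Sci.}, 8, 2015.

\bibitem{RW91} R.~T. Rockafellar and R.~J.-B. Wets. Scenarios and policy aggregation in optimization under uncertainty. {\em Math. Oper. Res.}, 16, 1991.

\bibitem{RKWAC24} A.~Rodomanov, A.~Kavis, Y.~Wu, K.~Antonakopoulos, and V.~Cevher. Universal gradient methods for stochastic convex optimization. In {\em International Conference on Machine Learning}, 2024.

\bibitem{vAF18} W.~van Ackooij and A.~Frangioni. Incremental bundle methods using upper models. {\em SIAM J. Optim.}, 28, 2018.

\bibitem{WS16} B.~Woodworth and N.~Srebro. Tight complexity bounds for optimizing composite objectives. In {\em Advances in Neural Information Processing Systems}, 2016.

\bibitem{Zin03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. In {\em International Conference on Machine Learning}, 2003.

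\end{thebibliography}
\end{document}
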